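\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}
\newcommand{\Sp}{\mathcal{S}}

\title{Splitting dijoins and spanning trees by parity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $D=(V,A)$ be a digraph. A \emph{$k$-dijoin} is an arc set with at least $k$ arcs in every dicut. Woodall's conjecture would imply that $A$ splits into two $k$-dijoins whenever every dicut has size at least $2k$. This consequence is open. It is Kir\'aly's conjecture, and the balanced case of a conjecture of Abdi, Cornu\'ejols and Zambelli.

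Our first main result proves it for every $k$, with no edge-connectivity hypothesis, when the sinks of $D$ can be arranged in a tree so that the sinks reachable from any one vertex form a subtree. This includes all digraphs with at most two sinks. The result holds for weighted digraphs with connected support.

Our second main result, which implies the first, is a parity theorem. Place the edges of a union of two spanning trees on the vertices of any connected graph, subject to the obvious parity condition. Then the edges can be repartitioned into two spanning trees whose difference is the net degree vector of an orientation of that graph. Consequently, two spanning trees can be balanced to within $2$ on all members of a laminar family at once, which is best possible.

We also answer three questions of Abdi, Cornu\'ejols and Zambelli. We do not settle Woodall's conjecture or the general case of Kir\'aly's conjecture.

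\medskip
\noindent{\bf Keywords:} dijoin, Woodall's conjecture, graph orientation, spanning tree packing, equitability, submodular flows
\end{abstract}

\section{Introduction}\label{sec:intro}

Graphs and digraphs are finite and may have parallel edges. Let $D=(V,A)$ be a digraph. Call $U\subseteq V$ \emph{closed} if no arc enters it. If $U$ is closed and $\emptyset\neq U\neq V$, then $U$ is a \emph{shore} and the set $\delta^+(U)$ of arcs leaving it is a \emph{dicut}. A \emph{$k$-dijoin} is a subset of $A$ with at least $k$ arcs in every dicut, and a \emph{dijoin} is a $1$-dijoin.

Woodall~\cite{Woodall} conjectured that there are $\tau$ disjoint dijoins when every dicut has size at least $\tau$. This is known when every source can reach every sink~\cite{FY,Sch82}. The weighted analogue is false~\cite{Sch80}. For general digraphs, Cornu\'ejols, Liu and Ravi~\cite{CLR} find $\lfloor\tau/6\rfloor$ disjoint dijoins.

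Abdi, Cornu\'ejols and Zambelli~\cite{ACZ} proposed a weaker statement: $A$ should split into a $k$-dijoin and a $(\tau-k)$-dijoin for all $1\le k<\tau$. Its balanced case is attributed to Kir\'aly in~\cite{CLR}.

\begin{conjecture}\label{conj}
If every dicut of $D=(V,A)$ has size at least $2k$, then $A$ can be partitioned into two $k$-dijoins.
\end{conjecture}

The splitting statement holds for $k=1$~\cite{ACZl}, and for all $k$ when the underlying graph is $\tau$-edge-connected~\cite{ACZ}. Abdi, Dalirrooyfard and Neuwohner~\cite{ADN} proved that a $2$-dijoin forming a connected spanning subgraph splits into two dijoins, as conjectured in~\cite{CEKSS}.

The difficulty for $k\geq 2$ can be located precisely. A splitting is a $0,1$ solution to two submodular flow systems, one for each part. In a weakly connected digraph these systems have a common integral solution~\cite{ACZ}, but its entries need not be $0$ or $1$. The capacity constraints act as a third system. They can be absorbed into the other two when the graph is highly connected~\cite{ACZ}, and enforced by truncation when $k=1$~\cite{ADN}. In this paper we enforce them by counting modulo $2$.

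\paragraph{Main result I.}
Contracting the strong components does not change the dicuts, so the following definition refers to the resulting acyclic digraph.

\begin{definition}
A \emph{sink tree} of $D$ is a tree whose nodes are the sinks of $D$, such that for every vertex $v$ the sinks reachable from $v$ induce a subtree. Its edges need not be arcs of $D$.
\end{definition}

Every digraph with at most two sinks has a sink tree. So does every digraph whose sinks can be ordered so that each vertex reaches an interval of them. A third example is any digraph in which one fixed sink is reachable from every vertex that reaches two or more sinks. The definition does not bound the number of sources or sinks, and says nothing about edge connectivity.

\begin{theorem}\label{main-1}
Let $k\geq 1$ be an integer and let $D=(V,A)$ be a digraph with a sink tree. Let $S\subseteq A$ be a $2k$-dijoin such that $(V,S)$ is weakly connected. Then $S$ can be partitioned into two $k$-dijoins of $D$.
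\end{theorem}

Taking $S=A$ proves Conjecture~\ref{conj} for digraphs with a sink tree. By reversing all arcs, the same holds with sources in place of sinks. Arcs outside $S$ play the role of arcs of weight zero, so for these digraphs Theorem~\ref{main-1} extends the theorem of~\cite{ADN} from $k=1$ to all $k$. It also yields $k$ disjoint dijoins inside $S$ (Corollary~\ref{cor:pack}).

\paragraph{Main result II.}
A \emph{double tree} is a graph $K$ whose edge set can be partitioned into two spanning trees. Such a partition is a \emph{decomposition} of $K$.

\begin{theorem}\label{main-2}
Let $K$ be a double tree, let $G$ be a connected graph, and let $\lambda:E(K)\to V(G)$ be a map with $|\lambda^{-1}(v)|\equiv d_G(v)\pmod 2$ for all $v\in V(G)$. Then there are a decomposition $(T,T')$ of $K$ and an orientation of $G$ such that
\[
d^+(v)-d^-(v)=|T\cap\lambda^{-1}(v)|-|T'\cap\lambda^{-1}(v)|\qquad\text{for all }v\in V(G).
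\]
\end{theorem}

No relation between $K$ and $G$ is assumed beyond parity. Three conditions are imposed at once: $T$ is a base of the graphic matroid, its complement is a base, and their difference can be routed in $G$ with unit capacities. Each is a base polytope constraint, and three such constraints generally have no common integral point.

Connectivity of $G$ cannot be dropped. Let $K=K_4$, let $G$ be three disjoint edges, and map the three perfect matchings of $K_4$ bijectively onto the three pairs of ends. Then $T$ would have to contain exactly one edge of each perfect matching. Such an edge set is a star or a triangle, and the complement of a star is a triangle.

Theorem~\ref{main-2} also gives an equitability result. Akrami, Liu, Raj and V\'egh~\cite{ALRV} showed that a partition of a matroid into bases can be balanced on one prescribed set, and nearly balanced on two disjoint sets. For two spanning trees we balance arbitrarily many sets, with the optimal error (Theorem~\ref{thm:laminar}).

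The proof borrows two ideas. The first is the bilinear form over $\mathbb F_2$ that records whether two perfect matchings form a Hamilton cycle, studied by Cygan, Kratsch and Nederlof~\cite{CKN}. The second is the standard reduction of a double tree at a vertex of degree two or three, used for balancing problems by H\"orsch~\cite{Horsch}. The parity arguments of Fleischner and Stiebitz~\cite{FS} and Petrov~\cite{Petrov} for the cycle-plus-triangles problem are in a similar spirit.

\paragraph{What is not proved.}
We do not prove Conjecture~\ref{conj} for all digraphs, and we do not improve the bound on disjoint dijoins for general digraphs. The sink tree is used in exactly one step, Lemma~\ref{lem:pair}.

\paragraph{Outline of the paper.}
Theorem~\ref{main-2} is proved in \S\ref{sec:parity}. Its applications, including Theorem~\ref{main-1}, are in \S\ref{sec:apps}. In \S\ref{sec:questions} we answer three questions from~\cite{ACZ}. Open problems are collected in \S\ref{sec:conclusion}.

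\section{A parity theorem for two spanning trees}\label{sec:parity}

Let $L$ be a nonempty set of even size. A \emph{pairing} of $L$ is a partition into two-element sets. For a pairing $\pi$, define $[\pi]:2^L\to\mathbb F_2$ by setting $[\pi](R)=1$ if and only if $R$ contains exactly one element of each pair. Let $\Sp(L)$ be the $\mathbb F_2$-span of these functions. Every $\Phi\in\Sp(L)$ satisfies $\Phi(R)=\Phi(L\setminus R)$ and vanishes unless $|R|=|L|/2$. We may therefore define the bilinear form
\[
\langle\Phi,\Psi\rangle:=\sum_{\{R,\,L\setminus R\}}\Phi(R)\Psi(R)\in\mathbb F_2,
\]
with one term for each unordered pair of complementary sets.

The union of two pairings $\pi,\sigma$ consists of $c\geq1$ even cycles, where a common pair counts as a cycle of length two. Exactly $2^c$ sets $R$ satisfy $[\pi](R)=[\sigma](R)=1$. Hence
\begin{equation}\label{eq:ham}
\langle[\pi],[\sigma]\rangle=1\iff\pi\cup\sigma\text{ is a single cycle.}
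\end{equation}

\begin{definition}
A function $\Phi\in\Sp(L)$ is \emph{odd} if $\langle\Phi,[\pi]\rangle=1$ for some pairing $\pi$ of $L$.
\end{definition}

An odd function is nonzero, and the function $[ab]$ on $L=\{a,b\}$ is odd. We shall show that every odd function can be routed in every connected graph, and that the decompositions of a double tree form an odd function.

\subsection{Products and contractions}

For disjoint sets $L,L'$, write $(\Phi\otimes\Phi')(R):=\Phi(R\cap L)\,\Phi'(R\cap L')$. This maps $\Sp(L)\times\Sp(L')$ into $\Sp(L\cup L')$.

\begin{lemma}\label{lem:product}
If $\Phi\in\Sp(L)$ and $\Phi'\in\Sp(L')$ are odd, then so is $\Phi\otimes\Phi'$.
\end{lemma}
\begin{proof}
Choose $\pi,\pi'$ with $\langle\Phi,[\pi]\rangle=\langle\Phi',[\pi']\rangle=1$, and pairs $pq\in\pi$, $p'q'\in\pi'$. Obtain $\rho$ from $\pi\cup\pi'$ by replacing these two pairs with $pp'$ and $qq'$. For pairings $\sigma$ of $L$ and $\sigma'$ of $L'$, the union $\sigma\cup\sigma'\cup\rho$ is a single cycle if and only if $\sigma\cup\pi$ and $\sigma'\cup\pi'$ both are. By \eqref{eq:ham} and bilinearity,
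$\langle\Phi\otimes\Phi',[\rho]\rangle=\langle\Phi,[\pi]\rangle\langle\Phi',[\pi']\rangle=1$.
\end{proof}

For $|L|\geq4$ and distinct $a,b\in L$, define the \emph{contraction}
\[
(\Phi/ab)(R):=\Phi(R+a)+\Phi(R+b),\qquad R\subseteq L\setminus\{a,b\}.
\]
If $ab\in\pi$, then $[\pi]/ab=0$. If $aa',bb'\in\pi$, then $[\pi]/ab=[\pi']$, where $\pi'$ replaces these two pairs with $a'b'$. Thus $\Phi/ab\in\Sp(L\setminus\{a,b\})$ whenever $\Phi\in\Sp(L)$. Directly from the definitions,
\begin{equation}\label{eq:adjoint}
\langle\Phi/ab,[\sigma]\rangle=\langle\Phi,[\sigma+ab]\rangle
\end{equation}
for every pairing $\sigma$ of $L\setminus\{a,b\}$. In particular, if some contraction of $\Phi$ is odd, then so is $\Phi$. The next lemma is a strong converse.

\begin{lemma}\label{lem:triple}
Let $\Phi\in\Sp(L)$ be odd, and let $a,b,c\in L$ be distinct. Then at least one of $\Phi/ab$, $\Phi/ac$, $\Phi/bc$ is odd.
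\end{lemma}
\begin{proof}
Suppose not. By \eqref{eq:adjoint}, $\langle\Phi,[\pi]\rangle=0$ whenever $\pi$ has a pair inside $\{a,b,c\}$. Choose $\pi$ with $\langle\Phi,[\pi]\rangle=1$. Then $\pi=\pi^*+aa'+bb'+cc'$, where $a',b',c'\notin\{a,b,c\}$.

Every two-element subset of a four-element set is a transversal of exactly two of its three pairings. Hence
\[
[aa',bb']+[ab',ba']+[ab,a'b']=0 .
\]
Multiply this identity by the function of the remaining pairs and take the form with $\Phi$. The third term contributes $0$, so exchanging the partners of $a$ and $b$ does not change $\langle\Phi,[\pi]\rangle$. The same holds for any two of $a,b,c$, and hence for any permutation of their partners. Let $\pi_0,\pi_1,\pi_2$ be the pairings obtained by shifting the three partners cyclically, and put $\Theta:=[\pi_0]+[\pi_1]+[\pi_2]$. Then $\langle\Phi,\Theta\rangle=1$.

Let $Y:=\{a,b,c,a',b',c'\}$. A three-element subset of $Y$ is a transversal of all three shifts if it meets $\{a,b,c\}$ in $0$ or $3$ elements, and of exactly one shift otherwise. So $\Theta(R)=1$ if and only if $|R\cap Y|=3$ and $R$ contains exactly one element of each pair of $\pi^*$.

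Now let $\sigma$ be any pairing of $L$. The union $\sigma\cup\pi^*$ consists of some number $q$ of even cycles and three paths of odd length whose ends are the elements of $Y$. There are $2^{q+3}$ sets $R$ containing exactly one element of each pair of $\sigma$ and of $\pi^*$. Each contains exactly one end of each path, so it has $|R\cap Y|=3$. Therefore $\langle[\sigma],\Theta\rangle=2^{q+2}=0$. By linearity $\langle\Phi,\Theta\rangle=0$, a contradiction.
\end{proof}

\subsection{Routing an odd function}

Given $\lambda:L\to V(G)$ and $R\subseteq L$, the \emph{charge} of a vertex $v$ is
\[
z_R(v):=|\lambda^{-1}(v)\cap R|-|\lambda^{-1}(v)\setminus R|.
\]

\begin{lemma}\label{lem:route}
Let $\Phi\in\Sp(L)$ be odd, let $G$ be a connected graph, and let $\lambda:L\to V(G)$ satisfy $|\lambda^{-1}(v)|\equiv d_G(v)\pmod2$ for all $v$. Then there are a set $R$ with $\Phi(R)=1$ and an orientation of $G$ with $d^+(v)-d^-(v)=z_R(v)$ for all $v$.
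\end{lemma}
\begin{proof}
We may ignore loops. We use induction on $3|E(G)|+|L|$. If $G$ has a single vertex, then any $R$ with $\Phi(R)=1$ works, because $|R|=|L|/2$.

Suppose some edge $uv$ lies on a cycle. Delete it, and add new elements $p,q$ with $\lambda(p)=u$ and $\lambda(q)=v$. The function $\Phi\otimes[pq]$ is odd by Lemma~\ref{lem:product}, so induction applies. The resulting set contains exactly one of $p,q$, say $p$. Remove $p$ from the set and orient $uv$ from $v$ to $u$. This gives the required solution.

We may therefore assume that $G$ is a tree with a leaf $v$, whose neighbour is $u$. The number of elements placed at $v$ is odd. If it is at least three, then by Lemma~\ref{lem:triple} there are $a,b\in\lambda^{-1}(v)$ such that $\Phi/ab$ is odd. Induction gives an orientation and a set $R$ with $(\Phi/ab)(R)=1$. Then $\Phi$ takes the value $1$ on $R+a$ or on $R+b$, and both sets have the same charges as $R$.

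Finally, suppose $\lambda^{-1}(v)=\{a\}$. Delete $v$ and move $a$ to $u$. The parity condition is preserved, so induction gives a set $R$ and an orientation of $G-v$. Orient $uv$ from $v$ to $u$ if $a\in R$, and from $u$ to $v$ otherwise.
\end{proof}

\subsection{Double trees give odd functions}

For a graph $K$ with $n\geq2$ vertices and $2n-2$ edges, let $\Phi_K(R)=1$ if both $R$ and $E(K)\setminus R$ are spanning trees, and let $\Phi_K(R)=0$ otherwise.

\begin{lemma}\label{lem:trees}
We have $\Phi_K\in\Sp(E(K))$. If $K$ is a double tree, then $\Phi_K$ is odd.
\end{lemma}
\begin{proof}
We use induction on $n$. If $K$ is not a double tree, then $\Phi_K=0$, so assume it is. If $n=2$, then $\Phi_K=[ab]$ for the two edges $a,b$. Let $n\geq3$. The graph $K$ is loopless, its degrees are at least $2$, and they sum to $4n-4$. So some vertex $v$ has degree $2$ or $3$.

If $v$ is incident with exactly two edges $a,b$, then $\Phi_K=\Phi_{K-v}\otimes[ab]$. We are done by induction and Lemma~\ref{lem:product}.

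Otherwise let $Y=\{a,b,c\}$ be the set of edges at $v$. For $i\in Y$, obtain $K_i$ from $K-v$ by adding an edge $w$, possibly a loop, that joins the other ends of the two edges in $Y-i$. All three graphs have the edge set $E':=(E(K)\setminus Y)+w$. Put $\Psi_i:=\Phi_{K_i}$, which lies in $\Sp(E')$ by induction.

\begin{claim}\label{cl:sum}
$\Psi_a+\Psi_b+\Psi_c=0$.
\end{claim}
\begin{proof}[Proof of Claim]
By symmetry under complementation, it suffices to evaluate the sum on sets $Q\ni w$. All three terms vanish unless $E'\setminus Q$ is a spanning tree of $K-v$ and $Q-w$ is a spanning forest of $K-v$ with two components. In that case $\Psi_i(Q)=1$ exactly when $w$ joins the two components in $K_i$. Among three vertices, not necessarily distinct, a bipartition separates either none or two of the three pairs.
\end{proof}

If $|R\cap Y|\in\{0,3\}$, then $\Phi_K(R)=0$. Otherwise, let $i(R)$ be the element of $Y$ that $R$ separates from the other two. Let $R^\flat\subseteq E'$ be $R\setminus Y$, together with $w$ if $|R\cap Y|=2$. In one part of the partition $v$ is a leaf, and in the other it has degree two. Deleting $v$ from the first part and suppressing it in the second shows that
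\begin{equation}\label{eq:lift}
\Phi_K(R)=\Psi_{i(R)}(R^\flat).
\end{equation}

Let $\Psi_i^{\,j}$ denote $\Psi_i$ with the element $w$ renamed $j$. We claim that
\[
\Phi_K=\Psi_b^{\,a}\otimes[bc]+\Psi_a^{\,b}\otimes[ac].
\]
Both sides vanish if $|R\cap Y|\in\{0,3\}$. If $i(R)$ is $a$, $b$ or $c$, then the right side equals $\Psi_a(R^\flat)$, $\Psi_b(R^\flat)$ or $\Psi_a(R^\flat)+\Psi_b(R^\flat)$, respectively. By Claim~\ref{cl:sum} and \eqref{eq:lift}, this is $\Phi_K(R)$. Hence $\Phi_K\in\Sp(E(K))$.

The same two facts give
\[
\Phi_K/ac=\Psi_a^{\,b}+\Psi_c^{\,b}=\Psi_b^{\,b},
\]
and symmetrically for the other two pairs in $Y$. Since $\Phi_K\neq0$, some $\Psi_i$ is nonzero by \eqref{eq:lift}, and hence odd by induction. Thus a contraction of $\Phi_K$ is odd, and so is $\Phi_K$ by \eqref{eq:adjoint}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-2}]
If $K$ has no edges, then all degrees of $G$ are even and an Eulerian orientation works. Otherwise apply Lemma~\ref{lem:route} to $\Phi_K$, which is odd by Lemma~\ref{lem:trees}.
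\end{proof}

We shall use the theorem for several double trees $K_1,\dots,K_k$ at once. To do so, identify one vertex from each of them. The result is a double tree, and each of its decompositions restricts to a decomposition of every $K_j$.

\section{Applications of Theorem~\ref{main-2}, and proof of Theorem~\ref{main-1}}\label{sec:apps}

\subsection{Balancing spanning trees on a laminar family}

\begin{theorem}\label{thm:laminar}
Let $K$ be a double tree and let $\mathcal L$ be a laminar family of subsets of $E(K)$. Then $K$ has a decomposition $(T,T')$ such that, for every $X\in\mathcal L$,
\[
\bigl||T\cap X|-|T'\cap X|\bigr|\le
\begin{cases}1&\text{if $|X|$ is odd,}\\2&\text{if $|X|$ is even.}\end{cases}
\]
\end{theorem}
\begin{proof}
We may assume that $E(K)\in\mathcal L$ and $\emptyset\notin\mathcal L$. Define a graph $G$ with vertex set $\mathcal L$. Join each $X\neq E(K)$ to the smallest member properly containing it, by one edge if $|X|$ is odd and by two parallel edges if $|X|$ is even. Let $\lambda(e)$ be the smallest member containing $e$.

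The graph $G$ is connected and the parity condition holds, so Theorem~\ref{main-2} applies. Sum its equations over all members contained in $X$. This shows that $|T\cap X|-|T'\cap X|$ is the net flow on the one or two edges from $X$ to its parent.
\end{proof}

The bound $2$ is attained by $K_4$ and its three perfect matchings, as noted in the introduction.

\begin{corollary}
Let $q$ be a power of $2$, let $K$ be an edge-disjoint union of $q$ spanning trees, and let $\mathcal L$ be a laminar family on $E(K)$. Then $E(K)$ can be partitioned into spanning trees $T_1,\dots,T_q$ with $\bigl||T_i\cap X|-|X|/q\bigr|<2$ for all $i$ and all $X\in\mathcal L$.
\end{corollary}
\begin{proof}
Pair the trees and apply Theorem~\ref{thm:laminar} to the resulting double trees at once. This gives two groups of $q/2$ trees, each containing between $|X|/2-1$ and $|X|/2+1$ edges of every $X\in\mathcal L$. Recurse in both groups. The total error is less than $1+\frac12+\frac14+\cdots=2$.
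\end{proof}

\subsection{Splitting a $2k$-dijoin}

We need two known results. A family $\mathcal C$ of subsets of $V$ is \emph{crossing} if it contains $U\cap W$ and $U\cup W$ whenever $U,W\in\mathcal C$, $U\cap W\ne\emptyset$ and $U\cup W\neq V$. A function on $\mathcal C$ is \emph{crossing submodular} if it satisfies the submodular inequality on all such pairs.

\begin{theorem}[{\cite[Theorem 49.8]{Sch03}}]\label{thm:base}
For $i=1,2$, let $f_i$ be an integer-valued crossing submodular function on a crossing family $\mathcal C_i$ over $V$. Then
$\{x\in\mathbb R^V: x(V)=0,\ x(U)\le f_i(U)\text{ for all }U\in\mathcal C_i,\ i=1,2\}$
is an integral polyhedron.
\end{theorem}

\begin{theorem}[Lov\'asz~\cite{Lovasz}]\label{thm:trim}
Let $(X_i)_{i\in I}$ be a finite family of sets such that $|\bigcup_{i\in I'}X_i|\geq|I'|+1$ for every nonempty $I'\subseteq I$. Then one can choose a two-element subset of each $X_i$ so that the chosen pairs are distinct and form a forest.
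\end{theorem}

For the rest of this subsection, $D=(V,A)$ is an acyclic, weakly connected digraph with $|V|\geq2$. Put
\[
B:=\{x\in\mathbb Z^V: x(V)=0,\ x(U)\geq1\text{ for every shore }U\}.
\]
For $J\subseteq A$, let $\partial J(v):=d_J^+(v)-d_J^-(v)$. Then $\partial J(U)=|J\cap\delta^+(U)|$ for every shore $U$. The following integer decomposition property is standard; compare~\cite{ACZl,ACZ}.

\begin{lemma}\label{lem:idp}
Let $m\geq1$ and $b\in\mathbb Z^V$. If $b(V)=0$ and $b(U)\geq m$ for every shore $U$, then $b$ is a sum of $m$ vectors of $B$.
\end{lemma}
\begin{proof}
The case $m=1$ is trivial. For $m\geq2$, consider the system
\[
x(V)=0,\qquad x(V\setminus U)\le-1,\qquad x(U)\le b(U)-(m-1)\qquad\text{for all shores }U.
\]
The shores form a crossing family, and so do their complements. The point $b/m$ is feasible, so Theorem~\ref{thm:base} gives an integral solution $x$. Then $x\in B$, and induction applies to $b-x$.
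\end{proof}

The next lemma connects $B$ with double trees. It represents any two points of $B$ by one decomposition of a double tree, in such a way that every other decomposition also gives two points of $B$.

\begin{lemma}\label{lem:pair}
Suppose that $D$ has a sink tree, and let $x,x'\in B$. Then there are a double tree $K$, a map $\lambda:E(K)\to V$ and a vector $c\in\mathbb Z^V$ with the following properties, where $x_R(v):=c(v)-|R\cap\lambda^{-1}(v)|$.
\begin{enumerate}
\item[(a)] $2c(v)-|\lambda^{-1}(v)|=x(v)+x'(v)$ for every $v\in V$.
\item[(b)] For every spanning tree $R$ of $K$ and every shore $U$, we have $x_R(U)\geq1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Z$ be the set of sinks and let $H$ be a sink tree. For $v\in V$, let ${\downarrow}v$ be the set of vertices that can reach $v$, including $v$. This set is closed.

For an edge $e=tt'$ of $H$, put $I_e:={\downarrow}t\cap{\downarrow}t'$, which is also closed. A vertex that reaches sinks on both sides of $e$ lies in $I_e$, by the subtree property. Moreover $I_e\neq\emptyset$. Otherwise the vertices reaching the two sides of $e$ would partition $V$ into two nonempty closed sets, contrary to weak connectivity. For a closed set $U$, let
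\[
j(U):=|\{e\in E(H):I_e\subseteq U\}|.
\]

\begin{claim}\label{cl:j}
Let $U$ be a shore. Then $j(U)\geq|U\cap Z|$, and $y(U)\geq j(U)+1-|U\cap Z|$ for every $y\in B$.
\end{claim}
\begin{proof}[Proof of Claim]
Since $U\neq V$ is closed, it misses a sink. Root $H$ at such a sink. Each $t\in U\cap Z$ has its own parent edge $e$, and $I_e\subseteq{\downarrow}t\subseteq U$. This proves the first inequality.

For the second, delete from $H$ the $j(U)$ edges $e$ with $I_e\subseteq U$. This leaves $j(U)+1$ subtrees. A vertex outside $U$ reaches sinks in exactly one of them. For each subtree $Q$, let $Y_Q$ be the set of vertices outside $U$ that reach a sink of $Q$. These sets partition $V\setminus U$, and no arc leaves any of them.

If $Y_Q\neq\emptyset$, then $V\setminus Y_Q$ is a shore, and so $y(Y_Q)\le-1$. At least $j(U)+1-|U\cap Z|$ of the subtrees contain a sink outside $U$, and for these $Y_Q\neq\emptyset$. The inequality follows from $y(U)=-\sum_Q y(Y_Q)$.
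\end{proof}

Choose an integer $N\geq2$ that exceeds every entry of $x$ and $x'$. Let $W:=V\times\{1,\dots,N\}$, and write $\widehat U:=U\times\{1,\dots,N\}$ for $U\subseteq V$. Put $c(v):=N-1$ for $v\in Z$, and $c(v):=N$ otherwise. Consider the family of subsets of $W$ that consists of
\begin{itemize}
\item $c(v)-x(v)$ copies of $\widehat{{\downarrow}v}$ for each $v\in V$, called the \emph{slots of $v$};
\item one copy of $\widehat{I_e}$ for each $e\in E(H)$, called the \emph{slot of $e$}.
\end{itemize}
This family has $N|V|-|Z|+(|Z|-1)=|W|-1$ members.

The union of a nonempty subfamily is $\widehat U$ for some nonempty closed set $U$. If $U=V$, the condition of Theorem~\ref{thm:trim} holds by the count just made. If $U$ is a shore, the number of slots contained in $\widehat U$ is
\[
c(U)-x(U)+j(U)=|\widehat U|-|U\cap Z|-x(U)+j(U)\le|\widehat U|-1,
\]
by Claim~\ref{cl:j}. So Theorem~\ref{thm:trim} gives a spanning tree $P$ on $W$ with one edge chosen inside each slot. In the same way $x'$ gives a spanning tree $P'$.

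\begin{claim}\label{cl:common}
We may assume that $P$ and $P'$ use the same edge in the slot of $e$, for every $e\in E(H)$.
\end{claim}
\begin{proof}[Proof of Claim]
Treat the edges $e\in E(H)$ one at a time. Deleting from $P$ and from $P'$ their edges in the slot of $e$ gives two partitions of $\widehat{I_e}$, each into two nonempty classes.

Some pair of points is separated by both partitions. Indeed, take $p,q$ separated by the first. If they lie in one class of the second, take $s$ in the other class. The first partition separates $s$ from $p$ or from $q$, and the second separates $s$ from both.

Use such a pair as the edge in the slot of $e$ in both trees. Both remain spanning trees, and no other slot is affected.
\end{proof}

Let $F$ be the set of these common edges. It is a forest, since $F\subseteq P$. Obtain $K$ from the disjoint union of the edge sets $P\setminus F$ and $P'\setminus F$, on the vertex set $W$, by contracting $F$. Then $K$ is a double tree. For an edge of $K$ chosen in a slot of $v$, let its image under $\lambda$ be $v$. Property (a) is immediate.

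For (b), let $R$ be a spanning tree of $K$, so that $R\cup F$ is a spanning tree on $W$. Let $U$ be a shore. The edges of $R\cap\lambda^{-1}(U)$ lie inside $\widehat U$, and so do at least $j(U)$ edges of $F$. Hence
\[
|R\cap\lambda^{-1}(U)|+j(U)\le N|U|-1 .
\]
Since $c(U)=N|U|-|U\cap Z|$, this gives $x_R(U)\geq1+j(U)-|U\cap Z|$, which is at least $1$ by Claim~\ref{cl:j}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-1}]
Contract the strong components of $D$. Arcs inside them lie in no dicut and may be assigned arbitrarily. If a single vertex remains, there is nothing to prove. So assume that $D$ is acyclic and $|V|\geq2$.

By Lemma~\ref{lem:idp} we can write
\[
\partial S=\sum_{i=1}^k(x_i+x_i')\qquad\text{with }x_i,x_i'\in B.
\]
Apply Lemma~\ref{lem:pair} to each pair $x_i,x_i'$ to obtain $K_i,\lambda_i,c_i$. Let $K$ be the double tree obtained by identifying one vertex from each $K_i$. Let $\lambda$ be the union of the maps $\lambda_i$, and let $c:=\sum_i c_i$. By property (a),
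\begin{equation}\label{eq:total}
2c(v)-|\lambda^{-1}(v)|=\partial S(v)\qquad\text{for all }v\in V.
\end{equation}

Let $G$ be the underlying graph of $(V,S)$. It is connected, and \eqref{eq:total} gives $|\lambda^{-1}(v)|\equiv d_G(v)\pmod2$. Take a decomposition $(T,T')$ of $K$ and an orientation of $G$ as in Theorem~\ref{main-2}. Put
\[
X(v):=c(v)-|T\cap\lambda^{-1}(v)|,\qquad X'(v):=c(v)-|T'\cap\lambda^{-1}(v)|.
\]
Both $T$ and $T'$ restrict to spanning trees of every $K_i$. By property (b), $X(U)\geq k$ and $X'(U)\geq k$ for every shore $U$.

Let $J$ be the set of arcs of $S$ that the orientation reverses, and let $J':=S\setminus J$. The net out-degree vector of the orientation is $\partial J'-\partial J$, and by Theorem~\ref{main-2} it equals $X'-X$. By \eqref{eq:total} we also have $\partial J'+\partial J=X'+X$. Hence $\partial J=X$ and $\partial J'=X'$, so both $J$ and $J'$ are $k$-dijoins.
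\end{proof}

The passage from two $k$-dijoins to $k$ dijoins is known (see~\cite{CLR}). We include the short argument.

\begin{corollary}\label{cor:pack}
Under the hypotheses of Theorem~\ref{main-1}, the set $S$ contains $k$ disjoint dijoins. In particular, a digraph with a sink tree and minimum dicut size $\tau$ has $\lfloor\tau/2\rfloor$ disjoint dijoins.
\end{corollary}
\begin{proof}
Let $J,J'$ be the two $k$-dijoins, and fix a vertex $r$. Add to $J$ a total of $k$ reversed copies of every arc of $D$. In the resulting digraph, at least $k$ arcs leave every nonempty set that avoids $r$. By Edmonds' branching theorem~\cite{Edmonds}, it has $k$ arc-disjoint spanning in-arborescences rooted at $r$. Their intersections $J_1,\dots,J_k$ with $J$ each meet $\delta^+(U)$ for every shore $U\not\ni r$.

Using out-arborescences in the same way, we find disjoint sets $J_1',\dots,J_k'\subseteq J'$, each meeting $\delta^+(U)$ for every shore $U\ni r$. The sets $J_i\cup J_i'$ are disjoint dijoins.
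\end{proof}

\section{Three questions on flips and submodular flows}\label{sec:questions}

This section is independent of the previous ones. It answers three questions raised in \S5 and \S6 of~\cite{ACZ}.

\paragraph{Flips and dijoins.}
A \emph{$k$-arc-connected flip} is an arc set whose reversal makes the digraph $k$-arc-connected. It is asked in~\cite{ACZ} whether $A$ splits into such a flip and a $(\tau-k)$-dijoin whenever the underlying graph is $2k$-edge-connected and every dicut has size at least $\tau$.

\begin{proposition}
Let $1\le k<\tau$. These two conditions are sufficient for all digraphs if and only if $k=1$ or $\tau\le2k$.
\end{proposition}
\begin{proof}
The case $k=1$ is proved in~\cite{ACZ}. If $\tau\le2k$, take any $k$-arc-connected flip, which exists by Nash-Williams' orientation theorem~\cite{NW}. Its complement is a $k$-dijoin, and $k\geq\tau-k$.

Now let $k\geq2$ and $\tau>2k$. Take vertices $v_1,\dots,v_{2\tau}$, indexed cyclically, and two further vertices $s,s'$. For odd $i$, add the arc $sv_i$ and $k$ parallel arcs $v_iv_{i+1}$. For even $i$, add the arc $s'v_i$ and $k-1$ parallel arcs $v_iv_{i+1}$. The only shores are $\{s\}$, $\{s'\}$ and $\{s,s'\}$, so every dicut has size at least $\tau$.

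The underlying graph is $2k$-edge-connected. There are $\tau$ edge-disjoint paths between $s$ and $s'$, so it remains to consider a nonempty set $X\subseteq\{v_1,\dots,v_{2\tau}\}$. Its cut has size $2k$ if $|X|=1$, size $2\tau$ if $|X|=2\tau$, and size at least $2(k-1)+|X|\geq2k$ otherwise.

Each $v_i$ has degree $2k$, so in a $k$-arc-connected orientation its in-degree equals its out-degree. Hence exactly $\tau$ of the $2\tau$ arcs at $s$ and $s'$ are reversed. One of the dicuts $\delta^+(s)$ and $\delta^+(s')$ therefore keeps at most $\tau/2<\tau-k$ unreversed arcs.
\end{proof}

\paragraph{Two components.}
The intersection of two submodular flow systems is totally dual integral in a weakly connected digraph, and it is asked in~\cite{ACZ} whether two components may be allowed. They may not.

Take vertices $1,2,3,4$ and arcs $a=12$ and $b=34$. Let the first crossing family consist of the single set $\{1,3\}$, with value $1$. Let the second consist of the single set $\{1,4\}$, with value $0$. The two systems read $y_a+y_b\le1$ and $y_a-y_b\le0$. Their intersection has the vertex $(\frac12,\frac12)$.

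\paragraph{The cut condition.}
The capacitated theorem of~\cite{ACZ} assumes that
\[
\min\{f_1(U),f_2(U)\}\le u(\delta^+(U))-\ell(\delta^-(U))
\]
for all nonempty proper subsets $U$ of $V$. The complexity of testing this is left open there. The test is coNP-hard.

Given a graph $H$ on $V$ and an integer $q$, take any weakly connected digraph on $V$. Put $\ell=u=0$, and let $f_1(U)=f_2(U)=d_H(U)-q$ on all nonempty proper subsets $U$. These functions are crossing submodular, and the condition holds exactly when $H$ has no cut with more than $q$ edges.

\section{Open questions and concluding remarks}\label{sec:conclusion}

The proof of Theorem~\ref{main-1} reduces Conjecture~\ref{conj} to a statement about a single pair of vectors, in which neither $k$ nor the capacities appear. Let $x,x'\in B$. Suppose there are an odd function $\Phi\in\Sp(L)$, a map $\lambda:L\to V$ and a vector $c$ such that Lemma~\ref{lem:pair}(a) holds, and Lemma~\ref{lem:pair}(b) holds for every $R$ with $\Phi(R)=1$.

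If this is possible for all pairs $x,x'$, then Lemmas~\ref{lem:product} and~\ref{lem:route} give the conclusion of Theorem~\ref{main-1} for $D$. We can construct $\Phi$ when there is a sink tree. We do not know whether it exists in every digraph. A positive answer would prove Conjecture~\ref{conj}, even for weighted digraphs with connected support.

The argument depends on the symmetry between the two parts, through the identity $\Phi(R)=\Phi(L\setminus R)$. Can a digraph with a sink tree be split into a $k$-dijoin and a $(\tau-k)$-dijoin when $\tau\neq2k$?

Finally, does Theorem~\ref{main-2} remain true when the double tree is replaced by an arbitrary matroid whose ground set is a union of two disjoint bases? This would extend Theorem~\ref{thm:laminar} to all such matroids.

\end{document}
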